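\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Fundamental groups of Calabi-Yau complete intersections]
{Fundamental groups of Calabi-Yau \\ complete intersections in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental groups of generic Calabi-Yau complete intersections in toric varieties of arbitrary codimension, for Newton polytopes that are irreducible and $3$-independent. The groups that occur are exactly the finite abelian groups of prime power order. A nontrivial group $G$ forces the dimension $n$ to be odd and $\varphi(|G|)\le n+1$, where $\varphi$ is Euler's function. Unless $G$ is an elementary abelian $2$-group, it occurs in dimension $n\ge3$ if and only if $\varphi(|G|)$ divides $n+1$. For threefolds there are exactly nine groups.
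\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction.}

Most of the known Calabi-Yau varieties are given by generic equations in an algebraic torus. One fixes lattice polytopes $\Delta_0,\dots,\Delta_k$ in $\RR^d$ and takes a smooth projective model $Y$ of the affine variety
$$\sum_{m\in\Delta_j\cap\ZZ^d}a_{j,m}t^m=0,\quad j=0,\dots,k,$$
in $(\CC^*)^d$. Its dimension is $n=d-k-1$. We call $Y$ a {\it Calabi-Yau complete intersection} if it has Kodaira dimension zero and the Minkowski sum $\Delta=\Delta_0+\cdots+\Delta_k$ has the origin in its interior. Both conditions hold when $\Delta$ is reflexive. So this class contains the hypersurfaces of V.~Batyrev \cite{b} and the complete intersections of Batyrev and L.~Borisov \cite{bb}.

Such varieties are rarely non-simply connected, and one would like to know which fundamental groups they can have. For hypersurface threefolds the answer was found by computer. Batyrev and M.~Kreuzer \cite{bk} used a Lefschetz theorem of M.~Oka to express $\pi_1(Y)$ through lattice points. Among the $473\,800\,776$ reflexive polytopes of dimension four they found $16$ with $\pi_1(Y)\ne1$, the groups being $\ZZ/2$, $\ZZ/3$ and $\ZZ/5$ (see also \cite{kkrs}). V.~Braun \cite{br} listed the free quotients of complete intersection threefolds in products of projective spaces, again by computer, and left complete intersections in general toric varieties for future work. Free actions on toric hypersurfaces with $h^{1,1}\le3$ were studied in \cite{bls}, and nef-partitions for fake weighted projective spaces in \cite{gh}. In arbitrary codimension there is no list of polytopes to search through, even for $n=3$.

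In this paper, we solve the problem without enumerating polytopes. We make two assumptions of the kind introduced in \cite{bb}. The polytopes should be {\it irreducible}, which excludes products and their quotients. They should also be {\it $3$-independent}, which says that no subsystem of the equations reduces to that of a curve or of a finite set. For threefolds the second assumption implies the first. Our main result, Theorem~\ref{t:class}, is that {\it the fundamental groups of these varieties are precisely the finite abelian groups of prime power order}. If $G=\pi_1(Y)$ is nontrivial, then $n$ is odd and
$$\varphi(|G|)\le n+1,$$
where $\varphi$ is Euler's function. If a nontrivial abelian $p$-group $G$ is not an elementary abelian $2$-group, then it occurs in dimension $n\ge3$ exactly when $\varphi(|G|)$ divides $n+1$. In particular, the complete list for threefolds of any codimension is
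\begin{equation}\label{e:list}
1,\quad \ZZ/2,\quad \ZZ/3,\quad \ZZ/4,\quad (\ZZ/2)^2,\quad \ZZ/5,\quad \ZZ/8,\quad \ZZ/4\times\ZZ/2,\quad (\ZZ/2)^3.
\end{equation}
Thus the threefolds of \cite{bd,br} with fundamental group $\ZZ/6$ or $(\ZZ/3)^2$ are not birational to any complete intersection of this kind.

For the proof, we contract the ambient toric variety to a tower of fibrations by weighted projective spaces. The theory of log canonical centers shows that the covering group still acts freely after the contraction. The absence of fixed points then forces an identity between two products of binomials on each level of the tower. This identity gives the divisibility by $\varphi(|G|)$, and a convexity inequality shows that it cannot hold for two different primes. The equality case of that inequality is a polyhedral form of the determinantal contraction of \cite{cdls}. Toric contractions of this type, attached to Minkowski decompositions of reflexive polytopes, appear in \cite[Section~5]{m}.

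Three finer questions are not settled here. For each group $(\ZZ/2)^l$ with $l\ge4$, finitely many dimensions are left undecided, all of them at least $9$. If one insists that $\Delta$ be reflexive, our restrictions apply, but we realize only the elementary abelian groups; so we do not know whether $\ZZ/4$, $\ZZ/8$ and $\ZZ/4\times\ZZ/2$ occur for such threefolds. Finally, for polytopes that are only $2$-independent, we prove the restrictions for the part of $\pi_1(Y)$ that comes from coverings of the torus.

The paper is arranged as follows. Section~\ref{s:pi} describes $\pi_1(Y)$ as a quotient of a lattice. In Section~\ref{s:tower} we construct the tower, and in Section~\ref{s:id} we derive the product identities. Section~\ref{s:restr} turns them into restrictions on the group. Section~\ref{s:ex} constructs the examples and states the classification.

\section{Complete intersections in a torus and their coverings.}\label{s:pi}

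In this section, we fix the notation and extend the computation of the fundamental group in \cite[Section~1]{bk} from hypersurfaces to complete intersections.

Let $M$ and $N$ be dual lattices of rank $d$, and let $\TT=N\otimes\CC^*$, so that $\pi_1(\TT)=N$. Let $\Delta_0,\dots,\Delta_k$ be lattice polytopes in $M_\RR$ with sum $\Delta$. For $J\subset\{0,\dots,k\}$ and $v\in N_\RR$, put
$$\Delta_J=\sum_{j\in J}\Delta_j,\quad \psi_j(v)=-\min\langle\Delta_j,v\rangle,\quad \psi_J=\sum_{j\in J}\psi_j,\quad \psi=\psi_0+\cdots+\psi_k.$$

\begin{defn} (cf.\ \cite{bb}) The polytopes are {\it $q$-independent} if $\dim\Delta_J\ge|J|+q-1$ for all nonempty $J$. They are {\it irreducible} if $\dim\Delta=d$ and $\dim\Delta_J+\dim\Delta_{J'}>d$ for every partition of $\{0,\dots,k\}$ into nonempty sets $J$ and $J'$.
\end{defn}

Let $f_j=\sum_{m\in\Delta_j\cap M}a_{j,m}t^m$ have generic coefficients, and let $Y^\circ\subset\TT$ be given by $f_0=\cdots=f_k=0$. On a toric compactification of $\TT$, we write $Z_j$ for the closure of $\{f_j=0\}$, and $D_v$ for the boundary divisor of a ray with primitive generator $v$. Suppose that the fan is smooth, projective and refines the normal fan of $\Delta$. By \cite{kh}, the divisors $Z_j$ and $D_v$ then have simple normal crossings. This follows from a nondegeneracy condition on the face polynomials of the $f_j$, which is independent of the fan and is preserved by finite coverings of $\TT$. Hence, $Y=Z_0\cap\cdots\cap Z_k$ is a smooth compactification of $Y^\circ$, of dimension $n=d-k-1$.

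On every toric compactification, the rational form
$$\Omega=\frac{1}{f_0\cdots f_k}\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_d}{t_d}$$
has the divisor
\begin{equation}\label{e:div}
{\rm div}(\Omega)=\sum_v(\psi(v)-1)D_v-\sum_{j=0}^kZ_j.
\end{equation}
If $0$ is in the interior of $\Delta$, then $\psi(v)\ge1$ for all nonzero $v\in N$. In this case the residue $\omega$ of $\Omega$ is a holomorphic $n$-form on $Y$ with divisor $\sum_v(\psi(v)-1)D_v|_Y$.

\begin{defn} The variety $Y$ is a {\it Calabi-Yau complete intersection} if $0$ is in the interior of $\Delta$ and $Y$ has Kodaira dimension zero.
\end{defn}

The polytopes $\Delta_j$ need not have full dimension, so we use the Lefschetz theorem for maps with large fibers. For a hyperplane it reads as follows.

\begin{thm}\cite[Part~II, Section~1.2]{gm}\label{t:gm} Let $Z$ be a smooth connected variety and $\pi:Z\rightarrow\PP^l$ a morphism. Put $\hat n=2\dim Z-\dim(Z\times_{\PP^l}Z)-1$. For a generic hyperplane $\Lambda$, the map $\pi_i(\pi^{-1}\Lambda)\rightarrow\pi_i(Z)$ is bijective for $i<\hat n$ and surjective for $i=\hat n$.
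\end{thm}

\begin{pr}\label{p:lef} If the polytopes are $2$-independent, then $Y^\circ$ is nonempty and connected, and $\pi_1(Y^\circ)\rightarrow N$ is surjective. If they are $3$-independent, this map is an isomorphism.
\end{pr}

\begin{proof} Let the polytopes be $q$-independent, with $q=2$ or $3$. By induction on the number of equations, the statement holds for the smooth variety $Z=\{f_0=\cdots=f_{k-1}=0\}\subset\TT$ of dimension $d-k$. The monomials of $\Delta_k$ define a morphism $Z\rightarrow\PP^l$, and $Y^\circ$ is the preimage of a generic hyperplane. By Theorem~\ref{t:gm}, it suffices to show that $\dim(Z\times_{\PP^l}Z)\le2(d-k)-q$.

Let $S_j\subset\TT$ be the common kernel of the characters $m-m'$ with $m,m'\in\Delta_j\cap M$. The fiber product consists of the pairs $(t,tt')\in Z\times Z$ with $t'\in S_k$. Fix $I\subset\{0,\dots,k-1\}$ and consider those $t'\in S_k$ for which $\{j<k\mid t'\in S_j\}=I$. They form a set of dimension at most $d-\dim\Delta_{I\cup\{k\}}\le d-|I|-q$. The equations $f_j(t)=f_j(tt')=0$ impose one linear condition on the coefficients of $f_j$ if $j\in I$, and two independent conditions otherwise. So, for generic coefficients, this part of the fiber product has dimension at most
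$$d+(d-|I|-q)-(2k-|I|)=2(d-k)-q.\qedhere$$
\end{proof}

The kernel of the surjection $\pi_1(Y^\circ)\rightarrow\pi_1(Y)$ is normally generated by small loops around the components of the divisors $D_v\cap Y$. Its image in $N$ is therefore the sublattice $\tilde N$ generated by those $v$ for which $D_v$ meets $Y$. This sublattice does not depend on the fan, because $\pi_1(Y)$ is a birational invariant. Put
$$G(Y)=N/\tilde N.$$
By Proposition~\ref{p:lef}, the group $G(Y)$ is a quotient of $\pi_1(Y)$ for $2$-independent polytopes, and
\begin{equation}\label{e:pi}
\pi_1(Y)\simeq G(Y)\quad\text{for $3$-independent polytopes.}
\end{equation}

From now until the end of Section~\ref{s:restr}, we assume that $Y$ is a Calabi-Yau complete intersection with irreducible $2$-independent polytopes, and we write $G=G(Y)$. Let $R\subset\tilde N$ be the set of ray generators $v$ such that $D_v$ meets $Y$ and $\psi(v)=1$.

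\begin{lem}\label{l:span} The set $R$ generates $N_\RR$ as a cone.
\end{lem}

\begin{proof} Otherwise some nonzero $m\in M$ is nonnegative on $R$. The form $\omega$ vanishes along every $D_v\cap Y$ with $v\notin R$, so $t^m\omega^{\otimes l}$ is holomorphic for large $l$. Since the Kodaira dimension is zero, $t^m$ is constant on $Y^\circ$. Then $m$ vanishes on the image of $\pi_1(Y^\circ)$, contrary to Proposition~\ref{p:lef}.
\end{proof}

\section{A tower of weighted projective spaces.}\label{s:tower}

We now select a few vectors of $R$ and use them as the rays of a new fan. The construction is a version of Reay's decomposition of a positive basis \cite{r}, with an additional positivity requirement at each step.

Translate $\Delta_1,\dots,\Delta_k$ by lattice vectors so that each contains $0$, and translate $\Delta_0$ so that $\Delta$ is unchanged. Then $\psi_j\ge0$ for $j\ge1$. Let $K\subset N_\RR$ be a rational subspace. We call $E\subset R\setminus K$ a {\it positive circuit modulo $K$} if, up to scaling, there is exactly one nontrivial relation $\sum_{v\in E}a_vv\in K$, and all $a_v$ can be taken positive.

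\begin{lem}\label{l:circ} Let $K\ne N_\RR$ be a rational subspace and $J=\{j\ge1\mid\Delta_j\subset K^\perp\}$. There is a positive circuit $E$ modulo $K$ such that
$$\sum_{v\in E}a_v(1-\psi_J(v))>0.$$
\end{lem}

\begin{proof} Positive circuits exist by Lemma~\ref{l:span}, so we may assume that $J\ne\emptyset$. Let $J'$ be the complement of $J$; it contains $0$. On $R$ we have $1-\psi_J=\psi_{J'}$.

Suppose that the lemma fails. Every nonnegative relation modulo $K$ is a nonnegative combination of positive circuits. Hence, by Farkas' lemma, there is $m_1\in K^\perp$ with $\psi_{J'}(v)\le\langle m_1,v\rangle$ for all $v\in R\setminus K$. In other words, these $v$ are nonnegative on $\Delta_{J'}+m_1$.

The polytopes $\Delta_{J'}$ and $\Delta$ have the same image in $M_\RR/K^\perp$, and $0$ is in the interior of this image. So the relative interior of $\Delta_{J'}$ contains a point $m_0\in K^\perp$. Now $m_0+m_1$ is nonnegative on all of $R$, and therefore it is zero. Thus every $v\in R\setminus K$ attains its minimum on $\Delta_{J'}$ at the relative interior point $m_0$, and so is constant on $\Delta_{J'}$. These $v$ span $N_\RR/K$. It follows that the linear space parallel to $\Delta_{J'}$ meets $K^\perp$ only in $0$. As $\Delta_J\subset K^\perp$, this contradicts irreducibility.
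\end{proof}

Starting from $K_0=0$, apply the lemma to $K_{i-1}$ to get a circuit $E_i$, and let $K_i$ be the span of $K_{i-1}$ and $E_i$. The process ends with $K_s=N_\RR$. The sets
$$J_i=\{j\ge1\mid\Delta_j\subset K_{i-1}^\perp,\ \Delta_j\not\subset K_i^\perp\},\quad i=1,\dots,s,$$
some of which may be empty, partition $\{1,\dots,k\}$. We refer to $(E_i,J_i)$ as the $i$-th {\it level}. The equation $f_0$ belongs to no level. Since $\dim K_i/K_{i-1}=|E_i|-1$, the integers $n_i=|E_i|-|J_i|-1$ satisfy
\begin{equation}\label{e:sum}
n_1+\cdots+n_s=n+1.
\end{equation}

Put $E=E_1\cup\cdots\cup E_s$. By descending induction on the level, each vector of $N_\RR$ is in a unique way a nonnegative combination of $E$ with at least one zero coefficient in every $E_i$. Hence, the subsets of $E$ containing no $E_i$ generate the cones of a complete simplicial fan $\Sigma$. Let $X$ and $\tilde X$ be its toric varieties for the lattices $N$ and $\tilde N$, so that $X=\tilde X/G$. Let $\Gamma$ and $H$ be the kernels of the natural surjections of $(\CC^*)^E$ onto $\TT$ and onto $\tilde\TT=\tilde N\otimes\CC^*$. Then $\Gamma/H\simeq G$, and by \cite{c},
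$$\tilde X=U/H,\quad\text{where}\quad U=\prod_{i=1}^s(\CC^{E_i}\setminus\{0\}).$$
In the coordinates $x_v$, $v\in E$, our equations become
$$F_j=\sum_{m\in\Delta_j\cap M}a_{j,m}\prod_{v\in E}x_v^{\langle m,v\rangle+\psi_j(v)},\quad j=0,\dots,k.$$
Denote their common zero set in $U$ by $V$. It can be quite singular, since $\Sigma$ need not refine the normal fan of $\Delta$. We control it by the following known facts, in which lc and klt stand for log canonical and Kawamata log terminal.

\begin{thm}\label{t:lc} Let $(X,B)$ be an lc pair.

{\rm(i)} \cite[Theorem~9.1]{f} An intersection of two lc centers is a union of lc centers, and a minimal lc center is normal.

{\rm(ii)} \cite[Theorem~7.2]{fg} If $X$ is affine, then a minimal lc center $W$ has an effective $\QQ$-divisor $B_W$ such that $(W,B_W)$ is klt.

{\rm(iii)} \cite{t} If $(W,B_W)$ is klt, then a resolution of $W$ has the same fundamental group as $W$, via the natural map.
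\end{thm}

\begin{pr}\label{p:free} An element of $\Gamma\setminus H$ has no fixed point on $V$.
\end{pr}

\begin{proof} Each $v\in E$ lies in $\tilde N$ and has $\psi(v)=1$, so it is primitive in both lattices. By (\ref{e:div}), $K_X+\sum Z_j\sim0$. On a smooth refinement of $\Sigma$ and of the normal fan of $\Delta$, the crepant pullback of the boundary $\sum Z_j$ is $\sum Z_j+\sum(1-\psi(v))D_v$. This divisor has simple normal crossings, and $1-\psi(v)\le0$. Hence, $(X,\sum Z_j)$ is lc, and its lc centers are the closures of the components of $\{f_j=0,\ j\in J\}\subset\TT$ for nonempty $J$. The same holds for $\tilde X$ and the corresponding divisors $\tilde Z_j$. In particular, all lc centers meet the torus and have dimension at least $n$.

Let $W\subset X$ be the closure of $Y^\circ$, and let $\tilde W\subset\tilde X$ be the closure of the preimage of $Y^\circ$ in $\tilde\TT$. This preimage is connected by Proposition~\ref{p:lef}. So $W$ and $\tilde W$ are minimal lc centers. By Theorem~\ref{t:lc}(i), they are normal, and $\tilde W=\tilde Z_0\cap\cdots\cap\tilde Z_k$.

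We may choose $Y$ so that it maps to $W$. By the definition of $\tilde N$, the $G$-covering of $Y^\circ$ extends to an unramified covering of $Y$. By Theorem~\ref{t:lc}(ii) and (iii), applied on affine charts, it descends to an unramified covering of $W$. The latter is $\tilde W$, since both are the normalization of $W$ in the same field. Thus $G$ acts freely on $\tilde W$. No $F_j$ is divisible by a variable, so $\tilde W=V/H$, and the proposition follows.
\end{proof}

\section{Fixed points and a product identity.}\label{s:id}

In this section, we convert Proposition~\ref{p:free} into an identity between characters of $\Gamma$, one for each level.

Let $\chi_v$ be the character by which $\Gamma$ scales the coordinate $x_v$. Then $F_j(\gamma x)=L_j(\gamma)F_j(x)$, where $L_j=\prod_{v\in E}\chi_v^{\psi_j(v)}$. Define
$$\lambda_i=\prod_{l\ge i}\biggl(\prod_{v\in E_l}\chi_v\prod_{j\in J_l}L_j^{-1}\biggr),\quad i=1,\dots,s+1.$$
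We have $\lambda_{s+1}=1$, and $\lambda_1=L_0$ because $\psi=1$ on $E$.

After scaling, the relation of the circuit $E_i$ extends to an integral linear relation among the vectors of $E_1\cup\cdots\cup E_i$. It defines a one-parameter subgroup $\beta_i:\CC^*\rightarrow H$. For a character $\chi$, define $\deg_i\chi$ by $\chi(\beta_i(z))=z^{\deg_i\chi}$. For $v\in E_i$ and $j\in J_i$ we get
\begin{equation}\label{e:deg}
\deg_i\chi_v=a_v,\quad \deg_iL_j=\sum_{v\in E_i}a_v\psi_j(v),\quad \deg_i\lambda_i=\sum_{v\in E_i}a_v(1-\psi_{J_i}(v)).
\end{equation}
All these numbers are positive. For the second one this holds because $0\in\Delta_j\not\subset K_i^\perp$. For the third one it is Lemma~\ref{l:circ}, since $\psi_{J_l}$ vanishes on $E_i$ for $l>i$. On the other hand, $\deg_l$ vanishes on these three characters for $l<i$, and $F_j$ with $j\in J_i$ involves only the variables of the levels $i,\dots,s$.

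Consider the following functions on $\Gamma$:
$$Q_i=\prod_{v\in E_i}(1-\chi_v),\quad P_i=\prod_{j\in J_i}(1-L_j),\quad u_i=1-\epsilon_i\lambda_i,\quad\text{where }\epsilon_i=(-1)^{n_1+\cdots+n_{i-1}}.$$
The next lemma is immediate from (\ref{e:deg}) and the definition of $\lambda_i$.

\begin{lem}\label{l:lead} For $\gamma\in\Gamma$, the values of $u_iP_i$ and $Q_i$ at $\gamma\beta_i(z)$ are polynomials in $z$ of the same degree with constant term $1$. The leading coefficient of the first, divided by that of the second, is $\epsilon_{i+1}\lambda_{i+1}(\gamma)$.
\end{lem}

For $1\le h\le s+1$, let $V_h\subset\prod_{i\ge h}(\CC^{E_i}\setminus\{0\})$ be the zero set of the $F_j$ with $j\in J_h\cup\cdots\cup J_s$. In particular, $V_{s+1}$ is a point.

\begin{lem}\label{l:ideal} Suppose that $\gamma\in\Gamma\setminus H$ fixes a point $x\in V_h$. Regard regular functions on $\Gamma$ as Laurent polynomials by evaluating them at $\gamma\beta_1(z_1)\cdots\beta_{h-1}(z_{h-1})$. Then, for $1\le i\le h$,
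\begin{equation}\label{e:ideal}
u_iP_i\cdots P_{h-1}\in(Q_i,\dots,Q_{h-1})\subset\CC[z_i^{\pm1},\dots,z_{h-1}^{\pm1}].
\end{equation}
In particular, $u_h(\gamma)=0$.
\end{lem}

\begin{proof} We start with $i=1$. It is enough to check (\ref{e:ideal}) in the analytic local ring at each point of the torus $S=(\CC^*)^{h-1}$. Such a point gives an element $\gamma'\in\Gamma\setminus H$ which also fixes $x$. If some $Q_l(\gamma')$ with $l<h$ is nonzero, there is nothing to prove. Otherwise, the sets $E'_l=\{v\in E_l\mid\chi_v(\gamma')=1\}$ are nonempty for $l<h$. Put
$$U'=\prod_{l<h}(\CC^{E'_l}\setminus\{0\}),\quad J'=\{j\in\{0\}\cup J_1\cup\cdots\cup J_{h-1}\mid L_j(\gamma')=1\}.$$
The set $U'\times\{x\}$ is fixed pointwise by $\gamma'$, so every $F_j$ with $j\notin J'$ vanishes on it. By Proposition~\ref{p:free}, the $F_j$ with $j\in J'$ have no common zero there.

Let $S$ act on $U'$ through $\beta_1,\dots,\beta_{h-1}$. A character $\chi$ has the equivariant Chern class $c(\chi)=\sum_{l<h}(\deg_l\chi)y_l$ in $H^*_S({\rm pt},\CC)=\CC[y_1,\dots,y_{h-1}]$. The classes $e_l=\prod_{v\in E'_l}c(\chi_v)$ form a regular sequence, because $e_l$ involves only $y_l,\dots,y_{h-1}$ and contains a pure power of $y_l$. The Gysin sequences therefore give
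$$H^*_S(U',\CC)=\CC[y_1,\dots,y_{h-1}]/(e_1,\dots,e_{h-1}).$$
The $F_j$ with $j\in J'$ form a nowhere vanishing equivariant section of the bundle $\bigoplus_{j\in J'}L_j$ on $U'$. So its Euler class is zero, that is,
\begin{equation}\label{e:euler}
\prod_{j\in J'}c(L_j)\in(e_1,\dots,e_{h-1}).
\end{equation}
Now view the $y_l$ as logarithmic coordinates centered at our point of $S$. In the local ring, $1-\chi$ is a unit if $\chi(\gamma')\ne1$, and it is a unit times $c(\chi)$ if $\chi(\gamma')=1$. Since $u_1=1-L_0$, the inclusion (\ref{e:euler}) is the local form of (\ref{e:ideal}) for $i=1$.

Next, assume (\ref{e:ideal}) for some $i<h$. For a Laurent polynomial $f$, expand $f/Q_i$ in $z_i$ at $0$ and at $\infty$, and let $\rho(f)$ be the first constant term minus the second. The extreme coefficients of $Q_i$ are units. So $\rho$ takes values in $\CC[z_{i+1}^{\pm1},\dots,z_{h-1}^{\pm1}]$, is linear over this ring, and vanishes on multiples of $Q_i$. By Lemma~\ref{l:lead}, $\rho(u_iP_i)=u_{i+1}$. The functions $P_l$ and $Q_l$ with $l>i$ do not involve $z_i$. Hence, applying $\rho$ to (\ref{e:ideal}) gives (\ref{e:ideal}) for $i+1$.
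\end{proof}

We can now separate the levels.

\begin{thm}\label{t:id} If $G\ne1$, then $n$ is odd. Moreover, for $1\le i\le s$, every $\gamma\in\Gamma\setminus H$ with $u_{i+1}(\gamma)=\cdots=u_s(\gamma)=0$ satisfies
\begin{equation}\label{e:id}
\prod_{v\in E_i}(1-\chi_v(\gamma))=(1-\epsilon_i\lambda_i(\gamma))\prod_{j\in J_i}(1-L_j(\gamma)).
\end{equation}
\end{thm}

\begin{proof} Apply Lemma~\ref{l:ideal} with $h=s+1$ to any $\gamma\in\Gamma\setminus H$. By (\ref{e:sum}), the equality $u_{s+1}=0$ means that $n$ is odd. We will show by descending induction on $i$ that
\begin{equation}\label{e:cong}
Q_i\equiv u_iP_i\quad{\rm mod}\ (u_{i+1},\dots,u_s)
\end{equation}
in $\CC[z_i^{\pm1},\dots,z_s^{\pm1}]$. Setting all $z_l=1$ then gives (\ref{e:id}).

Assume (\ref{e:cong}) for the indices greater than $i$. We claim that, for $l=s,s-1,\dots,i$,
\begin{equation}\label{e:step}
u_iP_i\cdots P_l\in(Q_i,\dots,Q_l,u_{l+1},\dots,u_s).
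\end{equation}
For $l=s$ this is (\ref{e:ideal}). Suppose that it holds for some $l>i$. Replacing $Q_l$ by $u_lP_l$, we find a Laurent polynomial $a$ with
$$P_l\,(u_iP_i\cdots P_{l-1}-au_l)\in I=(Q_i,\dots,Q_{l-1},u_{l+1},\dots,u_s).$$
Put $B_l=\CC[z_{l+1}^{\pm1},\dots,z_s^{\pm1}]/(u_{l+1},\dots,u_s)$. Each of $Q_i,\dots,Q_{l-1}$ has invertible extreme coefficients in its own variable and does not involve the earlier variables. Hence, the quotient ring by $I$ is a free module over $B_l[z_l^{\pm1}]$. In $B_l[z_l^{\pm1}]$ the polynomial $P_l$ is not a zero divisor, since its constant term is $1$. So we may cancel $P_l$, which gives (\ref{e:step}) for $l-1$.

For $l=i$, the inclusion (\ref{e:step}) says that $Q_i$ divides $u_iP_i$ in $B_i[z_i^{\pm1}]$. By Lemma~\ref{l:lead}, the quotient is $1$.
\end{proof}

\section{Restrictions on the fundamental group.}\label{s:restr}

We first find out what an identity of the form (\ref{e:id}) means for a single prime. For a closed subgroup $A$ of a torus, let $\hat A$ be its character group, and let $\Psi^l$ be the linear operator on $\QQ[\hat A]$ given by $[\chi]\mapsto[\chi^l]$.

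\begin{lem}\label{l:arith} Let $A\rightarrow G'$ be a surjection onto a nontrivial finite $p$-group, with kernel $A_0$. Let $\deg$ be the degree on $\hat A$ defined by a one-parameter subgroup of $A$. Suppose that $c=\sum c_\chi[\chi]\in\ZZ[\hat A]$ involves only characters of positive degree, and that
$$\prod_\chi\bigl(1-\chi(\gamma)z^{\deg\chi}\bigr)^{c_\chi}=1\quad\text{for all }\gamma\in A\setminus A_0.$$
Then $\varphi(|G'|)$ divides $\sum c_\chi$. Moreover, the function $\sum c_\chi(\deg\chi)^{1-\tau}$ of $\tau$ is divisible by $1-p^{-\tau}$ in the polynomial ring $\QQ[2^{-\tau},3^{-\tau},5^{-\tau},\dots]$.
\end{lem}

\begin{proof} We work with formal sums of characters that have finitely many terms in each degree. Call such a sum invariant if multiplication by any character of $G'$ leaves it unchanged. Taking the logarithm of the given identity, we see that each homogeneous part of $\sum_{l\ge1}\Psi^lc/l$ vanishes as a function on $A\setminus A_0$. By the linear independence of characters, this sum is invariant. We have
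$$\sum_{l\ge1}\frac{\Psi^lc}{l}=\sum_{p\nmid l}\frac{\Psi^lb}{l},\quad\text{where}\quad b=\sum_{e\ge0}\frac{\Psi^{p^e}c}{p^e}.$$
For $p\nmid l$, the operator $\Psi^l$ preserves invariance. By induction on the degree, $b$ is invariant.

Let $\theta$ be a character of $G'$ of order $p$. Since $\hat A$ is finitely generated, there is $e$ such that $\theta$ is not a $p^e$-th power in $\hat A$. In large degrees, all characters occurring in $b$ are $p^e$-th powers, so $\chi$ and $\chi\theta$ cannot both occur there. By invariance, $b$ is a finite sum.

Next, $b=c+\frac1p\Psi^pb$. Each coefficient of $\Psi^pb$ is a sum of coefficients of $b$ of lower degree, taken over full cosets of $\langle\theta\rangle$. By induction on the degree, the coefficients $b_\chi$ of $b$ are integers. By invariance, $|G'|$ divides $\sum b_\chi$. Both assertions now follow from
$$\sum c_\chi=\Bigl(1-\frac1p\Bigr)\sum b_\chi,\quad \sum c_\chi(\deg\chi)^{1-\tau}=(1-p^{-\tau})\sum b_\chi(\deg\chi)^{1-\tau}.\qedhere$$
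\end{proof}

The next lemma will prevent two different primes from occurring. For a fixed level $i$, write $d_j=\deg_iL_j$ for $j\in J_i$, and $d_0=\deg_i\lambda_i$.

\begin{lem}\label{l:conv} We have $n_i\ge0$ for all $i$. For at least one level $i$,
\begin{equation}\label{e:ent}
\sum_{v\in E_i}a_v\log a_v<\sum_{j\in J_i\cup\{0\}}d_j\log d_j.
\end{equation}
\end{lem}

\begin{proof} Consider the rational polytopes
$$\Theta_i=(\Delta_0+\Delta_{J_1}+\cdots+\Delta_{J_{i-1}})\cap K_{i-1}^\perp.$$
The remaining summands of $\Delta$ lie in $K_{i-1}^\perp$. Therefore,
\begin{equation}\label{e:theta}
\Theta_i+\Delta_{J_i}+\cdots+\Delta_{J_s}=\Delta\cap K_{i-1}^\perp,\quad \Theta_{i+1}=(\Theta_i+\Delta_{J_i})\cap K_i^\perp.
\end{equation}
Fix $i$, and put $\Pi_0=\Theta_i$ and $\Pi_j=\Delta_j$ for $j\in J_i$. Define affine maps $y^j:\Pi_j\rightarrow\RR^{E_i}$ by
$$y^0_v(m)=\langle m,v\rangle+1-\psi_{J_i}(v),\qquad y^j_v(m)=\langle m,v\rangle+\psi_j(v)\quad(j\in J_i).$$
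These functions are integral at lattice points, and they are nonnegative; for $y^0$ this follows from (\ref{e:theta}) and $\psi(v)=1$. By (\ref{e:deg}), $\sum_va_vy^j_v=d_j>0$. For points $m_j\in\Pi_j$, the condition $\sum_jm_j\in K_i^\perp$ is equivalent to
\begin{equation}\label{e:ones}
\sum_{j\in J_i\cup\{0\}}y^j(m_j)=(1,\dots,1).
\end{equation}
The origin lies in the relative interior of $\Delta\cap K_{i-1}^\perp$, and $\Delta_{J_l}\subset K_i^\perp$ for $l>i$. So, by (\ref{e:theta}), we can satisfy (\ref{e:ones}) with each $m_j$ in the relative interior of $\Pi_j$.

For $j\in J_i$, the vertices of $\Pi_j$ are mapped to nonzero integral vectors. Hence, the sum of the coordinates of $y^j(m_j)$ is at least $1$. For $j=0$ this sum is positive. Now (\ref{e:ones}) gives $|E_i|>|J_i|$, that is, $n_i\ge0$.

Suppose that $\Theta_i$ is a lattice polytope, as it is for $i=1$. If $y$ is the image of a vertex of $\Pi_j$, then $y_v>0$ implies $a_v\le d_j$. Hence,
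$$\sum_{v\in E_i}a_vy_v\log a_v\le d_j\log d_j,$$
with equality only if $y$ is a standard basis vector. Each $m_j$ is a convex combination of all vertices of $\Pi_j$ with positive weights. Averaging and using (\ref{e:ones}), we conclude that either (\ref{e:ent}) holds, or all vertices of all $\Pi_j$ are mapped to standard basis vectors.

In the second case, the coordinates of each $y^j$ add up to $1$, so $n_i=0$. We claim that $\Theta_{i+1}$ is then a lattice polytope. A point of $\Theta_{i+1}$ is a sum $\sum m_j$ with $m_j\in\Pi_j$ for which the square matrix $(y^j_v(m_j))$ is doubly stochastic. Write $m_j=\sum_vy^j_v(m_j)\,m_{j,v}$, where $m_{j,v}$ is a convex combination of vertices mapped to the $v$-th basis vector. By Birkhoff's theorem, $\sum m_j$ is a convex combination of points $\sum_jm_{j,\sigma(j)}$ for bijections $\sigma:J_i\cup\{0\}\rightarrow E_i$. Each of these is a convex combination of sums of vertices satisfying (\ref{e:ones}). Such sums are lattice points of $\Theta_{i+1}$, which proves the claim.

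Thus, if (\ref{e:ent}) failed on every level, induction would give $n_i=0$ for all $i$. This contradicts (\ref{e:sum}).
\end{proof}

\begin{thm}\label{t:main} Let $Y$ be an $n$-dimensional Calabi-Yau complete intersection with irreducible $2$-independent polytopes, and suppose that $G=G(Y)$ is nontrivial. Then $n$ is odd, $G$ has prime power order, and $\varphi(|G|)\le n+1$. Moreover, $\varphi(|G|)$ divides $n+1$ unless $G$ is an elementary abelian $2$-group.
\end{thm}

\begin{proof} By Theorem~\ref{t:id}, $n$ is odd. Hence, $\epsilon_i=(-1)^{n_i+\cdots+n_s}$. Put
$$A_i=\{\gamma\in\Gamma\mid\lambda_{i+1}(\gamma)=\cdots=\lambda_s(\gamma)=1\}.$$
This group contains the image of $\beta_i$. It maps onto $G$, because any element of $\Gamma$ can be moved into $A_i$ by using $\beta_s,\dots,\beta_{i+1}$ in turn.

First, suppose that all $n_i$ are even. Then all $\epsilon_i$ equal $1$, and (\ref{e:id}) holds on $A_i\setminus H$. So Lemma~\ref{l:arith} applies to the group $A_i$ with the degree $\deg_i$, to
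$$c=\sum_{v\in E_i}[\chi_v]-\sum_{j\in J_i}[L_j]-[\lambda_i],$$
and to any nontrivial quotient $G'$ of $G$ of prime power order. If two primes $p\ne p'$ divided $|G|$, then
$$\sum_{v\in E_i}a_v^{1-\tau}-\sum_{j\in J_i\cup\{0\}}d_j^{1-\tau}$$
would be divisible by the coprime polynomials $1-p^{-\tau}$ and $1-(p')^{-\tau}$, hence by their product. Its derivative at $\tau=0$ would then vanish for every $i$, contrary to (\ref{e:ent}). So $G$ is a $p$-group. Taking $G'=G$, we see that $\varphi(|G|)$ divides every $n_i$, and therefore divides $n+1$.

Now, suppose that some $n_i$ is odd, and take the largest such $i$. Then $\epsilon_i=-1$, and $\epsilon_l=1$ for $l>i$. Given $g\in G$ with $g\ne1$, choose $\gamma\in A_i$ over $g$ with $\lambda_i(\gamma)=-1$. We have $u_l(\gamma)=0$ for all $l\ge i$. For each such $l$, the identity (\ref{e:id}) of level $l$ holds at $\gamma\beta_l(z)$ for all $z$. Comparing the orders of vanishing at $z=1$ gives
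$$\#\{v\in E_l\mid\chi_v(\gamma)=1\}=\#\{j\in J_l\mid L_j(\gamma)=1\}+1.$$

This allows us to construct a point of $V_i$ fixed by $\gamma$, choosing its coordinates on the levels $l=s,\dots,i$ in turn. On level $l$, set $x_v=0$ whenever $\chi_v(\gamma)\ne1$. The equations with $L_j(\gamma)\ne1$ then hold automatically. The other equations of this level vanish at the origin and are fewer than the remaining variables, so they have a nonzero solution.

The point we obtain is also fixed by $\gamma^2$, while $u_i(\gamma^2)=2$. By Lemma~\ref{l:ideal}, $\gamma^2\in H$. Hence, $g^2=1$, and $G$ is an elementary abelian $2$-group.

Finally, since $1+\lambda_i=(1-\lambda_i^2)/(1-\lambda_i)$, Lemma~\ref{l:arith} applies to $A_i\rightarrow G$ and
$$c=\sum_{v\in E_i}[\chi_v]-\sum_{j\in J_i}[L_j]+[\lambda_i]-[\lambda_i^2].$$
It shows that $\varphi(|G|)$ divides $n_i+1$. By Lemma~\ref{l:conv} and (\ref{e:sum}), $0\le n_i\le n+1$. As $n_i$ is odd and $n+1$ is even, we get $\varphi(|G|)\le n_i+1\le n+1$.
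\end{proof}

\section{Examples and the classification.}\label{s:ex}

It remains to realize the groups. The first construction extends the classical free quotients of the quintic by $\ZZ/5$ and of the intersection of four quadrics in $\PP^7$ by abelian groups of order $8$ (see \cite{bk,br}). It uses Edmonds' matroid partition theorem \cite{e}: given matroids $\mathcal M_b$ on a finite set, with rank functions satisfying $\sum_b{\rm rk}_b(I)\ge|I|$ for all subsets $I$, the set can be partitioned into subsets $I_b$ independent in $\mathcal M_b$.

\begin{pr}\label{p:ex1} Let $G$ be a nontrivial finite abelian $p$-group, and let $n\ge3$ be odd with $n+1=\mu\,\varphi(|G|)$ for an integer $\mu$. Then $G$ is the fundamental group of an $n$-dimensional Calabi-Yau complete intersection with irreducible $3$-independent polytopes. If $G$ is elementary abelian, then $\Delta$ can be taken reflexive.
\end{pr}

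\begin{proof} Put $r=\mu|G|/p$, and let $G$ act on $\PP^{pr-1}$ by $\mu$ copies of the regular representation. Let $G_1\subset G$ be the subgroup killed by $p$, and let $\bar G=G/G_1$. The characters of $\bar G$ are exactly the $p$-th powers in $\hat G$. For each of them, take $\mu|G_1|/p$ generic semi-invariant forms of degree $p$ with that character. These $r$ forms define a subvariety $\tilde Y\subset\PP^{pr-1}$.

{\it Step 1: $\tilde Y$ is smooth of dimension $n$, and $G$ acts freely on it.} These conditions are open, so it suffices to check them for special forms. The regular representation of $G$ is induced from that of $G_1$. Hence, there are coordinates $x_{g,b}$, with $g\in\bar G$ and $1\le b\le\mu|G_1|$, in which $G_1$ is diagonal and $G$ permutes the powers $x_{g,b}^p$ by translating $g$. Consider the semi-invariant forms
$$\sum_b\alpha_{\theta,l,b}\sum_{g\in\bar G}\theta(g)\,x_{g,b}^p,$$
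where $\theta$ is a character of $\bar G$, $1\le l\le\mu|G_1|/p$, and the $\alpha_{\theta,l,b}$ are generic. We claim that all maximal minors of their $r\times pr$ coefficient matrix are nonzero.

Choose $r$ columns, and let $C_b$ be the set of $g$ for which $(g,b)$ is chosen. Let $\mathcal M_b$ be the matroid on the set of rows $(\theta,l)$ represented by the vectors $(\theta(g))_{g\in C_b}$. It has rank $|C_b|$ and a transitive automorphism group. Averaging a basis over this group gives ${\rm rk}_b(I)\ge|I||C_b|/r$. Since $\sum|C_b|=r$, Edmonds' theorem partitions the rows into bases of the $\mathcal M_b$. In the Laplace expansion of the minor along the blocks of columns, different partitions of the rows contribute different monomials in the $\alpha_{\theta,l,b}$. The partition into bases contributes a nonzero term, which proves the claim.

It follows that every point of the zero set has more than $r$ nonzero coordinates, and that the Jacobian matrix has rank $r$ there. The eigenspaces of an element of order $p$ are coordinate subspaces of dimension $r$. So no such element has a fixed point, and the action is free.

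{\it Step 2: the quotient is a Calabi-Yau complete intersection.} The manifold $\tilde Y$ is simply connected and has trivial canonical bundle. Hence, $\tilde Y/G$ has fundamental group $G$ and Kodaira dimension zero. From now on we use coordinates $\xi_{\theta,l}$, with $\theta\in\hat G$ and $1\le l\le\mu$, where $\xi_{\theta,l}$ has character $\theta$. Let $\TT$ be the quotient of the coordinate torus of $\PP^{pr-1}$ by $G$; it has dimension $d=pr-1$. Dividing each equation by a Laurent monomial of the same degree and character, we obtain $r$ generic Laurent polynomials on $\TT$ which define an open subset of $\tilde Y/G$.

Since $n$ is odd and the action is free, the holomorphic Lefschetz formula shows that $G$ preserves the holomorphic $n$-form of $\tilde Y$. This means that $\prod\xi_{\theta,l}$ has the same character as the product of the equations. So we may choose the dividing monomials to have product $\prod\xi_{\theta,l}$. Among the ordered $p$-tuples of variables whose product has a given character, every variable occurs equally often. Hence, the Newton polytope of each form contains $(1/r,\dots,1/r)$ in its relative interior, and $0$ is in the relative interior of $\Delta$.

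{\it Step 3: the dimensions of the $\Delta_J$.} Let $J\ne\emptyset$, and let $\eta_j$ be the character of the $j$-th form. The codimension of $\Delta_J$ is the dimension of the space of real weights $w$ on the variables, with sum zero, for which every form with $j\in J$ is homogeneous. The weight of a variable can depend only on its character, so $w$ is a function on $\hat G$.

If $p\ge3$, then $w(\theta)+w(\theta')$ depends only on $\theta\theta'$. So $w-w(1)$ is a homomorphism from a finite group to $\RR$, whence $w=0$. Thus $\dim\Delta_J=d=n+r$ for all $J$.

Let $p=2$, so that $r=n+1$. The condition on $w$ is $w(\theta)=-w(\eta_j/\theta)$ for $j\in J$. Let $\Lambda\subset\hat G^2$ be generated by the ratios of these $\eta_j$. Then $w$ is a function on $\hat G/\Lambda$ which is odd under the involution $\theta\mapsto\eta_j/\theta$. If $\Lambda=\hat G^2$, the involution is trivial, and $\dim\Delta_J=d$. This applies in particular to $\Delta$ itself. Otherwise, the $\eta_j$ lie in a coset of a proper subgroup of $\hat G^2$, so $|J|\le r/2$. The involution has a fixed point because $\eta_j$ is a square. Hence, the space of weights has dimension less than $|G|/2\le r$, and
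$$\dim\Delta_J\ge r\ge|J|+2.$$
In all cases $\dim\Delta_J\ge|J|+2$ and $\dim\Delta_J>d/2$. So the polytopes are $3$-independent and irreducible.

If $G$ is elementary abelian, then all forms are invariant and contain every $\xi_{\theta,l}^p$. In this case $\Delta$ is the anticanonical simplex of $\PP^{pr-1}$. Its vertices lie in $M$ and those of its polar lie in $N$, so it is reflexive.
\end{proof}

The second construction shows that the exception in Theorem~\ref{t:main} is necessary.

\begin{pr}\label{p:ex2} Let $G=(\ZZ/2)^l$ with $l\ge3$, and put $\nu=\varphi(|G|)=2^{l-1}$. Suppose that $n+1=a\nu+b(2\nu-2)$ with integers $a,b\ge0$, not both zero. Then $G$ is the fundamental group of an $n$-dimensional Calabi-Yau complete intersection with irreducible $3$-independent polytopes.
\end{pr}

\begin{proof} Let $G$ act on $\PP^{2\nu-1}$ with one coordinate $\xi_\theta$ for each character $\theta$, and on $\PP^{2\nu-2}$ with one coordinate for each nontrivial character. In each of these spaces intersect $\nu-1$ generic diagonal quadrics. We obtain simply connected Fano manifolds $Z$ and $Z'$ of dimensions $\nu$ and $\nu-1$, with anticanonical bundles $\mathcal O(2)$ and $\mathcal O(1)$. Each of their points has at least $\nu$ nonzero coordinates. The eigenspaces of any $g\ne1$ have dimension at most $\nu$, so $g$ has only finitely many fixed points on $Z$ and on $Z'$.

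The invariant anticanonical sections $\xi_\theta^2$ have no common zero on $Z$. The same is true for the sections $\xi_\theta\xi'_\theta$ on $Z'\times Z'$, because two subsets of size $\nu$ in a set of size $2\nu-1$ must meet. The products of these sections are monomials which generate the anticanonical bundle of $Z^a\times(Z'\times Z')^b$. Let $\Delta_0$ be the convex hull of their exponents. A generic invariant polynomial with Newton polytope $\Delta_0$ cuts out a smooth ample divisor $\tilde Y$ of dimension $n$, which misses the finitely many points with nontrivial stabilizer. This divisor is simply connected and has trivial canonical bundle. So $\tilde Y/G$ has fundamental group $G$ and Kodaira dimension zero.

As before, $\tilde Y/G$ compactifies a generic complete intersection in the quotient of the coordinate torus by $G$. The barycenters of the Newton polytopes add up to the exponent of the product of all coordinates, and this product is invariant. Taking it as the origin, we have $0$ in the interior of $\Delta$.

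The polytope of a quadric spans the character space of the projective factor to which it belongs. So, if $J$ contains a quadric, then $\dim\Delta_J-|J|\ge\nu-2\ge2$. Also, $\dim\Delta_0\ge2\nu-2\ge3$. This proves $3$-independence. Finally, take a partition into nonempty sets $J$ and $J'$ with $0\in J'$. The polytope $\Delta_J$ spans the character spaces of the factors that it involves. The polytope $\Delta_{J'}$ spans those of all other factors, and its summand $\Delta_0$ projects nontrivially to every factor. Hence, $\dim\Delta_J+\dim\Delta_{J'}>d$.
\end{proof}

Every even integer which is at least $(\nu-2)^2$ has the form $a\nu+b(2\nu-2)$, because $\nu/2$ and $\nu-1$ are coprime. Combining (\ref{e:pi}), Theorem~\ref{t:main} and Propositions~\ref{p:ex1} and \ref{p:ex2}, we arrive at the classification.

\begin{thm}\label{t:class} For $n\ge3$, let $\mathcal G_n$ be the set of fundamental groups of $n$-dimensional Calabi-Yau complete intersections, of any codimension, with irreducible $3$-independent polytopes. Let $G$ be a nontrivial group.

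{\rm(i)} The group $G$ belongs to some $\mathcal G_n$ if and only if it is a finite abelian group of prime power order. The least such $n$ is $\max(3,\varphi(|G|)-1)$.

{\rm(ii)} Let $G$ be a finite abelian $p$-group other than $(\ZZ/2)^l$ with $l\ge3$. Then $G\in\mathcal G_n$ if and only if $n$ is odd and $\varphi(|G|)$ divides $n+1$.

{\rm(iii)} Let $G=(\ZZ/2)^l$ with $l\ge3$. If $G\in\mathcal G_n$, then $n$ is odd and $n+1\ge2^{l-1}$. Conversely, $G\in\mathcal G_n$ for all odd $n$ with $n+1\ge(2^{l-1}-2)^2$. For $l=3$ the two conditions coincide.

In particular, $\mathcal G_n$ is determined for all even $n$ and for $n=3,5,7$. The set $\mathcal G_3$ consists of the nine groups {\rm(\ref{e:list})}.
\end{thm}

\end{document}
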